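\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Lk}{\mathcal L_\kappa}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\I}{\mathbf I}
\DeclareMathOperator{\Div}{div}
\title{\bf Moderate approximation and removable boundary singularities for quasilinear elliptic equations with Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the positive solutions of (E) $-\Delta_pu-\kappa d^{-p}u^{p-1}+u^q=0$ in a smooth bounded domain, where $d$ is the distance to the boundary, $p>\frac32$, $q>p-1$, and $\kappa\neq0$ is smaller than the Hardy constant. We prove that every positive solution of (E) is $\sigma$-moderate: it is an increasing limit of solutions, each comparable to a positive solution of the homogeneous equation $-\Delta_ph-\kappa d^{-p}h^{p-1}=0$. This is a quasilinear counterpart of the theorem of Mselati, Dynkin and Marcus, and it requires no upper bound on $q$. Conversely, every such $h$ with a bounded Wolff type integral is comparable to a solution of (E). We deduce a necessary and sufficient condition for the removability of a compact boundary set, and a two-sided estimate of the maximal solution. In the absence of a Martin representation, the proofs rest on a deformation of solutions governed by the linearized equation.
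\end{abstract}
\tableofcontents

\section{Introduction}

Throughout this article $\Om$ is a smooth bounded domain of $\mathbb R^N$, $N\ge2$, and $d(x)$ is the distance from $x$ to $\partial\Om$. Our subject is the set of all positive solutions of
\begin{equation}\label{E}
-\Delta_pu-\frac{\kappa}{d^p}u^{p-1}+u^q=0\qquad\text{in }\Om,
\end{equation}
where $\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$ and $q>p-1$. Solutions are weak solutions of class $C^1(\Om)$, and nothing is assumed at the boundary. We write
\[
\Lk u=-\Delta_pu-\kappa d^{-p}u^{p-1},
\]
and call $\Lk$-harmonic the \emph{positive} solutions of $\Lk h=0$. In the terminology of Dynkin and Kuznetsov, a solution of \eqref{E} is \emph{moderate} if it is dominated by an $\Lk$-harmonic function, and \emph{$\sigma$-moderate} if it is the limit of an increasing sequence of moderate solutions. The central question of the theory is whether every positive solution is $\sigma$-moderate, that is, whether the homogeneous equation accounts for all boundary singularities.

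For $p=2$ and $\kappa=0$ the answer is positive. This was proved by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{Dy} for $q\le2$, and by Marcus \cite{Ma} for all $q$. The last two proofs use the capacitary estimates of Marcus and V\'eron \cite{MV}. Ancona and Marcus \cite{AM} extended part of this theory to Lipschitz domains. For $p=2$ and $\kappa>0$, moderate solutions were studied by Marcus and Nguyen \cite{MN} and by Gkikas and V\'eron \cite{GV}. The latter article, which is our starting point, characterizes the removable boundary sets by a Besov capacity and classifies the isolated boundary singularities for subcritical $q$. All these works depend on the representation of harmonic functions by boundary measures.

When $p\ne2$ there is no such representation formula. Sums of supersolutions need not be supersolutions, and even Fatou's theorem fails for $p$-harmonic functions \cite{Wo}. Isolated boundary singularities have been studied by means of separable solutions and boundary Harnack inequalities \cite{BBV,BV,BGV}. We know of no published result on $\sigma$-moderateness for \eqref{E} with $p\neq2$, nor of a characterization of its removable boundary sets. We obtain both. The Hardy constant
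\[
c_\Om=\inf_{\phi\in C_c^\infty(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla\phi|^pdx}{\int_\Om|\phi|^pd^{-p}dx}
\]
satisfies $0<c_\Om\le(\frac{p-1}p)^p$, with equality on the right for convex domains (see \cite{MMP}). \emph{We always assume}
\begin{equation}\label{hyp}
p>\tfrac32,\qquad b:=q-p+1>0,\qquad \kappa<c_\Om,\qquad\kappa\ne0.
\end{equation}

\noindent{\bf Theorem A} {\it Every positive solution of \eqref{E} is $\sigma$-moderate.}\medskip

The approximation is in fact uniform over all solutions. Fix $x_0\in\Om$. For $\xi\in\partial\Om$ let $\xi_t$ be the point of the inner normal at distance $t$ from $\xi$. Fix a small $r_0>0$ and set
\begin{equation}\label{I}
\I[h]=\sup_{\xi\in\partial\Om}\int_0^{r_0}t^p\,h(\xi_t)^b\,\frac{dt}t .
\end{equation}
By Harnack's inequality, another choice of $r_0$ gives an equivalent quantity.\medskip

\noindent{\bf Theorem B} {\it For every $\vartheta\in(0,1)$ there is a constant $C_\vartheta$ with the following property. For any positive solution $u$ of \eqref{E} there exist a positive solution $\underline u\le u$ and an $\Lk$-harmonic function $h$ such that
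\[
\underline u\ge(1-\vartheta)u\ \text{ in }\{d\ge\vartheta\},\qquad
\underline u\le h\le C_\vartheta\,\underline u\ \text{ in }\Om,\qquad \I[h]\le C_\vartheta .
\]}

Conversely, all the $\Lk$-harmonic functions of this class generate solutions.\medskip

\noindent{\bf Theorem C} {\it If $h$ is $\Lk$-harmonic and $\I[h]<\infty$, there is a largest solution $u_h$ of \eqref{E} dominated by $h$, and
$u_h\ge c\min\{1,\I[h]^{-1/b}\}\,h$, where $c>0$ does not depend on $h$.}\medskip

Let $F\subset\partial\Om$ be compact. A solution, or an $\Lk$-harmonic function, $u$ \emph{vanishes outside $F$} if $u/d$ belongs to $L^p$ near each point of $\partial\Om\setminus F$. By Hardy's inequality and Lemma \ref{apriori}, this means that $\zeta u\in W^{1,p}_0(\Om)$ for every smooth $\zeta$ which is zero near $F$. Let $U_F$ be the supremum of the positive solutions vanishing outside $F$, with the convention $\sup\emptyset=0$. We call $F$ \emph{removable} if $U_F=0$, and we define
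\[
\mathcal C(F)=\sup\{h(x_0):\ h\text{ is $\Lk$-harmonic, vanishes outside }F,\ \I[h]\le1\}.
\]
This capacity involves only the homogeneous equation.\medskip

\noindent{\bf Theorem D} {\it $U_F$ is the supremum of the moderate solutions $u_h$, where $h$ vanishes outside $F$ and $\I[h]<\infty$. Moreover, with $C$ independent of $F$,
\[
C^{-1}\mathcal C(F)\le U_F(x_0)\le C\,\mathcal C(F).
\]
In particular $F$ is removable if and only if $\mathcal C(F)=0$.}\medskip

To compare with \cite{GV}, let $p=2$, $\kappa>0$, and let $h$ be the Martin integral of a measure. The kernel estimates of \cite{GV} show that the integral in \eqref{I} is comparable to the Wolff potential \cite{HW} of this measure associated with the capacity $C_{2-\frac{2+\alpha_+}{2q'},q'}$, where $\alpha_+=1+\sqrt{1-4\kappa}$. Thus Theorem D is the quasilinear form of \cite[Theorem E]{GV}.

The idea of the proof is the following. We deform a solution $w$ among solutions by $\partial_t\log w=-\chi$, where $\chi>0$ solves the equation linearized at $\log w$. We choose $\chi$ of size one at $x_0$, and so large near the boundary that the normal integrals $S$ of $w$, defined as in \eqref{I}, satisfy
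\[
\partial_tS\le-cS^2+C .
\]
They are then bounded at every positive time, whatever their initial size. A second deformation carries $w$ to a comparable $\Lk$-harmonic function. The construction of $\chi$ needs an inequality of Ancona's type \cite{An} for the degenerate linearized operator, with constants independent of $w$. For $p=2$, the use of Ancona's theory for an operator depending on the solution goes back to \cite{Ma,AM}. Our control of the degeneracy adapts the estimates of Damascelli and Sciunzi \cite{DS1,DS2}. That a Morrey condition extends their Harnack inequality to all $p>\frac32$ was shown by Le \cite{Le}.

The hypotheses $\kappa\ne0$ and $p>\frac32$ serve to prove Lemma \ref{morrey}, which prevents solutions from being flat. We do not treat $\kappa=0$. In that case a substitute for this lemma seems to require unique continuation for $p$-harmonic functions, which is open for $N\ge3$ (see \cite{Me}). We do not treat the endpoint $\kappa=c_\Om$ either, and we do not claim a parametrization of the solutions by boundary measures.

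Section 2 contains the linear theory, Section 3 the proofs of Theorems A, B and C, and Section 4 the proof of Theorem D. The Appendix collects the nonlinear estimates; it uses only the definitions of Section 2.1.

\section{The linearized operator}

The letters $c,C$ denote positive constants depending only on $N,p,q,\kappa,\Om,x_0,r_0$ and on the parameter $\delta$ introduced below. Any other dependence is displayed. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Preliminaries}

We take $r_0$ so small that $d(x_0)>2^{20}r_0$, and that $d$ is smooth and $\partial\Om$ is nearly flat at the scale $2^{20}r_0$. Put $T(\xi,r)=\Om\cap B(\xi,r)$ and $B_x=B(x,d(x)/8)$. The concentric dilates of $B_x$ are written $tB_x$. We denote by $\sigma_x$ the normalized Lebesgue measure on $B_x$, and we set
\[
\bar f(x)=\int f\,d\sigma_x,\qquad \eta_\ell=\min\{1,(2d/\ell-1)_+\}.
\]

Let $\rho>0$ be smooth in $\Om$ and equal to $d$ where $d<2^{19}r_0$. For $0\le\e\le1$ define
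\[
H(x,Z)=(|Z|^2+\e\rho^{-2})^{p/2},\qquad a=p^{-1}\partial_ZH,\qquad A=\partial_Za,
\]
\[
\CN_\e(v)=\kappa+d^p\big(\Div a(x,\nabla v)+p\,a(x,\nabla v)\cdot\nabla v-H(x,\nabla v)\big).
\]
This operator keeps its form under dilations and is unchanged when a constant is added to $v$. To a function $v$ we always associate
\[
w=e^v,\qquad V=d^pw^b,\qquad P=w^pd^{N-p}.
\]
Since $\CN_0(v)=-d^pw^{1-p}\Lk w$, the function $w$ solves \eqref{E} exactly when $\CN_0(v)=V$. For $\e>0$ a direct computation gives
\begin{equation}\label{lin}
\CN_\e'(v)\phi=-d^pw^{-p}\CA\phi,\qquad \CA\phi:=-\Div\big(w^pA(x,\nabla v)\nabla\phi\big).
\end{equation}

By Lemma \ref{apriori} there is $\Lambda\ge1$ such that $d^pu^b\le\Lambda/4$ whenever $u$ is a positive solution of \eqref{E}, or is $\Lk$-harmonic with $\I[u]\le1$. By the same lemma there is $C_0$ such that $|\CN_\e(v)|\le4\Lambda$ implies $d|\nabla v|\le C_0$. Set
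\[
\Lambda'=2C_0+2\Lambda(2+p+bC_0),\qquad\lambda_0=\tfrac14\min\{1,|\kappa|,c_\Om-\kappa\}.
\]

If $\kappa>0$ the source term $V-\kappa$ may vanish. We therefore modify the potential slightly, so that it jumps over the value $\kappa$. Fix $\delta\in(0,\frac12]$. Cut each cube of a Whitney decomposition of $\Om$ into $j^N$ equal cubes. On each small cube let $\varsigma$ be the distance to its boundary divided by its side. Then $\varsigma$ is locally Lipschitz and $0\le\varsigma\le\frac12$. Fix $j$ so large that $\frac12\delta|\kappa|\,d|\nabla\varsigma|\ge\Lambda'+1$ a.e. Let $\Theta$ be smooth and nondecreasing, with $\Theta(t)=\operatorname{sgn}t$ for $|t|\ge1$, and put
\[
Q(x,W)=W\big(1+\delta\,\Theta(\e^{-p}Y)\big),\qquad Y=W-\kappa+\tfrac12\delta|\kappa|\varsigma(x).
\]
Notice that
\begin{equation}\label{Q}
|Q(x,W)-W|\le\delta|W|\qquad\text{for all }W\in\mathbb R.
\end{equation}
From now on $0<\e\le\e_0$, where $\e_0$ is a small constant such that $\e_0^p\le\lambda_0/2$.

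\begin{defin}
A function $v\in C^2(\Om)$ is admissible, with potential $W$, if $V\le\Lambda$, $W$ is locally Lipschitz, and
\[
-\lambda_0\le W\le2\Lambda,\qquad d|\nabla W|\le\Lambda',\qquad|\CN_\e(v)-Q(\cdot,W)|\le\e^p .
\]
\end{defin}

Such a function satisfies
\begin{equation}\label{adm}
-2\lambda_0\le\CN_\e(v)\le4\Lambda,\qquad d|\nabla v|\le C_0 .
\end{equation}
Hence $w$, $V$ and $P$ vary by bounded factors on each ball $4B_x$. \emph{In the rest of this section $v$ is admissible. The constants $c,C$ depend neither on $v$ nor on $\e$.}

\begin{lemma}\label{layer}
Let $\Sigma=\{x:|Y(x,W(x))|<\e^p\}$. Then $|Q(\cdot,W)-\kappa|\ge\delta|\kappa|/2$ outside $\Sigma$, and $\partial_WQ(\cdot,W)\ge\frac12$. For $r\le d(x)/2$,
\[
|\Sigma\cap B(x,r)|\le C\e^pd(x)r^{N-1},\qquad\int_{B(x,r)}|\nabla[Q(\cdot,W)]|\le Cr^{N-1}.
\]
Furthermore $\int_{4B_x}\partial_WQ(\cdot,W)\le C|B_x|$.
\end{lemma}
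\begin{proof}
If $\kappa<0$, then $\Sigma$ is empty and $Q=(1+\delta)W\ge-\frac38|\kappa|$. Let $\kappa>0$. Where $Y\ge\e^p$ we have $Q\ge(1+\delta)(1-\delta/4)\kappa$, where $Y\le-\e^p$ we have $Q\le(1-\delta)\kappa$, and $W>0$ on $\Sigma$. This gives the first two claims.

The ball $4B_x$ is covered by boundedly many pyramids on which $\varsigma$ is affine. On each of them $Y$ increases in the direction of $\nabla\varsigma$ with slope at least $1/d$. Fubini's theorem gives the bound on $\Sigma$. The last two bounds follow, since $d|\nabla[Q(\cdot,W)]|+\partial_WQ\le C(1+\e^{-p}1_\Sigma)$.
\end{proof}

\subsection{Harnack and Hardy inequalities}

We put
\[
m=d^{p-2}(|\nabla v|^2+\e\rho^{-2})^{\frac{p-2}2},\qquad d\pi=(1+m)w^pd^{-p}dx,\qquad
\CE_D(\phi)=\int_Dw^pA\nabla\phi\cdot\nabla\phi\,dx,
\]
and $\CE=\CE_\Om$. The eigenvalues of $A$ are comparable to $d^{2-p}m$.

\begin{lemma}\label{morrey}
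There is $\alpha\in(0,1)$ such that, for $r\le d(x)/4$,
\[
\int_{B(x,r)}(m+m^{-1})\le Cd(x)^N\big(r/d(x)\big)^{N-2+2\alpha}.
\]
In particular $\pi(B_x)\asymp\pi(4B_x)\asymp P(x)$.
\end{lemma}
\begin{proof}
We follow the method of \cite{DS1}. After a dilation, $d(x)=1$. Let $X=(|\nabla v|^2+\e\rho^{-2})^{1/2}$, so that $c\sqrt\e\le X\le C$ in $B(x,\frac12)$. There
\[
\Div a(\cdot,\nabla v)=f+e-J,\qquad f=d^{-p}(Q(\cdot,W)-\kappa),\quad J=p\,a\cdot\nabla v-H,
\]
with $|e|\le C\e^p$. Hence
\begin{equation}\label{lower}
|e|+|\partial_xa|\le C\sqrt\e\,X^{p-2},\qquad|J|\le CX^p,\qquad|\nabla J|\le CX^{p-1}(1+|D^2v|).
\end{equation}
As $p>\frac32$, we can fix $\gamma\in(0,1)$ such that $s:=p-2+\gamma>|p-2|$. The function $\Gamma(t)=t(t^2+\e)^{-\gamma/2}$, evaluated at $t=v_k:=\partial_kv$, satisfies
\[
cX^{-\gamma}\le\Gamma'\le\e^{-\gamma/2},\qquad|\Gamma|\le X^{1-\gamma},\qquad\Gamma^2/\Gamma'\le CX^{2-\gamma}.
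\]
Let $\eta$ be a standard cut-off function between $B(x,r)$ and $B(x,2r)$, and $\varphi=\eta^2\Gamma(v_k)$. Then
\[
\int(A\nabla v_k+\partial_{x_k}a)\cdot\nabla\varphi=\int e\,\partial_k\varphi-\int\varphi\,\partial_k(f-J).
\]
The left side contains a term comparable to $\int\eta^2X^{p-2}\Gamma'|\nabla v_k|^2$. We sum over $k$ and absorb the other second derivatives by Young's inequality and \eqref{lower}. With Lemma \ref{layer} this gives
\[
\int_{B(x,r)}X^{p-2-\gamma}|D^2v|^2\le C\int(\eta^2+|\nabla\eta|^2+\eta^2|\nabla f|)\le Cr^{N-2}.
\]
Outside $\Sigma$ the equation yields $c\le|f|\le CX^{p-2}|D^2v|+CX^{p-1}$, and therefore $X^{-s}\le C+CX^{p-2-\gamma}|D^2v|^2$. On $\Sigma$ we use $X^{-s}\le C\e^{-p}$ and Lemma \ref{layer}. Thus $\int_{B(x,r)}X^{-s}\le Cr^{N-2}$. Since $m+m^{-1}\le CX^{-|p-2|}$ and $|p-2|<s$, H\"older's inequality ends the proof.
\end{proof}

\begin{lemma}
There is $\nu>1$ such that, for $B=tB_x$ with $1\le t\le4$ and $\phi\in H^1(B)$,
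\begin{equation}\label{sob}
\Big(\frac1{P(x)}\int_B|\phi-\bar\phi(x)|^{2\nu}d\pi\Big)^{1/\nu}\le\frac C{P(x)}\CE_B(\phi).
\end{equation}
\end{lemma}
\begin{proof}
Assume $d(x)=w(x)=1$. By \cite[Lemma 7.16]{GT},
$|\phi(y)-\bar\phi(x)|\le C\int_B|\nabla\phi(y')||y-y'|^{1-N}dy'$. By Lemma \ref{morrey}, $\int_B(m+m^{-1})(y')|y-y'|^{-s}dy'$ is bounded on $B$ if $s<N-2+2\alpha$. The Cauchy--Schwarz inequality gives
\[
|\phi(y)-\bar\phi(x)|^2\le C\int_Bm|\nabla\phi|^2\,|y-y'|^{-k}dy',
\]
where $k=N-\alpha$ if $p\ge2$, and $k=N-2+\alpha$ if $p<2$ (in this case $m\ge c$). If $p\ge2$ we have $m\le C$. So in both cases $|\cdot-y'|^{-k}$ is bounded in $L^\nu(B,\pi)$ for some $\nu>1$, and Minkowski's inequality applies.
\end{proof}

Given $0<\ell\le r_0/2$, we introduce the potential
\[
K=b\,\eta_\ell\,V\,\partial_WQ(\cdot,W)\,w^pd^{-p}.
\]
It is nonnegative, it is zero where $d\le\ell/2$, and by Lemma \ref{layer}
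\begin{equation}\label{K}
K\ge cVw^pd^{-p}\ \text{ in }\{d\ge\ell\},\qquad\int_{4B_x}K\le CV(x)P(x).
\end{equation}
The constants $c,C$ will not depend on $\ell$. The results of Sections 2.2 and 2.3 also hold with $0$ in place of $K$.

\begin{prop}\label{harnack}
If $\phi>0$ and $(\CA+K)\phi=0$ in $4B_x$, then
\[
\sup_{2B_x}\phi\le C\exp\big(\overline{\log\phi}(x)\big)\le C\bar\phi(x).
\]
If $K=0$ in $4B_x$, then $\sup_{2B_x}\phi\le C\inf_{2B_x}\phi$.
\end{prop}
\begin{proof}
Normalize so that $\overline{\log\phi}(x)=0$. Testing with $\eta^2/\phi$ and using \eqref{K}, we obtain $\CE_{3B_x}(\log\phi)\le CP(x)$. By \eqref{sob},
\[
\pi(3B_x\cap\{|\log\phi|>\tau\})\le CP(x)/\tau\qquad(\tau>0).
\]
As $\CA\phi\le0$, Moser's iteration based on \eqref{sob} gives
\[
\sup_{tB_x}\phi^s\le\frac{C}{(t'-t)^CP(x)}\int_{t'B_x}\phi^sd\pi\qquad(2\le t<t'\le3,\ 0<s\le2).
\]
The lemma of Bombieri and Giusti \cite[Lemma 3]{Mo} states that these two families of inequalities imply $\sup_{2B_x}\phi\le C$. The second inequality of the statement is Jensen's. If $K=0$, then $\CA(1/\phi)\le0$ and the same argument applies to $1/\phi$.
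\end{proof}

\begin{prop}\label{hardy}
For every $\phi\in C_c^\infty(\Om)$, $\int\phi^2d\pi\le C\CE(\phi)$.
\end{prop}
\begin{proof}
We use a ground state substitution, as in \cite{PTT}. Let $\psi\ge0$ be Lipschitz with compact support. Apply the definition of $c_\Om$ to $w\psi$, use $|Z|^p\le H(x,Z)$, and integrate $\CN_\e(v)$ by parts against $\psi^pw^pd^{-p}$. This gives
\[
\int\big(c_\Om-\kappa+\CN_\e(v)\big)\psi^pw^pd^{-p}\le\int_{\{\psi>0\}}w^pR,
\]
where $R=\psi^p\big[H(x,\nabla v+\nabla\psi/\psi)-H(x,\nabla v)-p\,a\cdot\nabla\psi/\psi\big]$. By \eqref{adm} the first factor on the left is at least $2\lambda_0$.

Choose points $x_i$ such that the balls $\frac12B_{x_i}$ cover $\Om$ and the balls $4B_{x_i}$ have bounded overlap. Put $c_i=\bar\phi(x_i)$. By \eqref{sob} it is enough to prove
\begin{equation}\label{disc}
\textstyle\sum_ic_i^2P(x_i)\le C\CE(\phi).
\end{equation}
If $p<2$, the concavity of $t^{p/2}$ gives $R\le Cd^{2-p}m\psi^{p-2}|\nabla\psi|^2$, and the choice $\psi=|\phi|^{2/p}$ proves \eqref{disc}.

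If $p\ge2$, then $R\le C(\psi/d+|\nabla\psi|)^{p-2}|\nabla\psi|^2$. Let $\{\zeta_i\}$ be a partition of unity subordinate to $\{B_{x_i}\}$ with $d|\nabla\zeta_i|\le C$, and take $\psi=\sum|c_i|^{2/p}\zeta_i$. Let $o_i$ be the maximum of $|c_j-c_i|$ over the $j$ such that $B_{x_j}$ meets $B_{x_i}$. These balls lie in $4B_{x_i}$, so $\sum o_i^2P(x_i)\le C\CE(\phi)$ by \eqref{sob}. Since $s^{p-2}(s-t)^2\le(s^{p/2}-t^{p/2})^2$ for $s\ge t\ge0$, we have $R\le Cd^{-p}o_i^2$ on $B_{x_i}$. Also $|c_i|\le\psi^{p/2}+o_i$ on $B_{x_i}$, and \eqref{disc} follows.
\end{proof}

\subsection{Estimates of the Green kernel}

Let $\CH\subset L^2(\pi)$ be the completion of $C_c^\infty(\Om)$ for $\CE$. By Proposition \ref{hardy} it is stable under multiplication by Lipschitz functions. If $\mu$ is a positive measure with compact support and finite energy, $G_K\mu\in\CH$ denotes the solution of $(\CA+K)\phi=\mu$. For fixed $\e$ the operator is locally uniformly elliptic, so the usual maximum principle holds in $\CH$, and $0\le G_K\mu\le G_0\mu$. We set
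\[
g_K(x,y)=\int G_K\sigma_x\,d\sigma_y=g_K(y,x).
\]
If $\phi\in\CH$ solves $(\CA+K)\phi=0$ near the support of a Lipschitz function $\eta$, which may reach $\partial\Om$, testing with $\eta^2\phi$ gives
\begin{equation}\label{cacc}
\int\eta^2\phi^2d\pi+\int\eta^2w^pA\nabla\phi\cdot\nabla\phi\le C\int d^2|\nabla\eta|^2\phi^2d\pi .
\end{equation}

\begin{lemma}\label{green}
For all $x,y\in\Om$, $G_0\sigma_x(y)\le C\min\{P(x)^{-1},P(y)^{-1}\}$.
\end{lemma}
\begin{proof}
For $\phi=G_0\sigma_x$ we have
$\|\phi\|^2_{L^2(\pi)}\le C\CE(\phi)=C\bar\phi(x)\le CP(x)^{-1/2}\|\phi\|_{L^2(\pi)}$.
Moser's iteration, applied to $\phi+P(x)^{-1}$, gives $\phi\le C/P(x)$ in $2B_x$. By the maximum principle this holds in $\Om$. If $4B_y$ meets $B_x$, then $P(x)\asymp P(y)$. Otherwise $\phi(y)\le Cg_0(x,y)\le C\sup G_0\sigma_y\le C/P(y)$.
\end{proof}

The next lemma is a Carleson estimate in quadratic mean.

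\begin{lemma}\label{carleson}
Let $z=\xi_r$ with $r\le2^{11}r_0$. Let $D_s$ denote either $T(\xi,sr)$ for all $s$, or $\{x\in\Om:r/s<|x-\xi|<sr\}$ for all $s$. If $\phi\in\CH$ is a positive solution of $(\CA+K)\phi=0$ in $D_{32}$, then
\[
\int_{D_4}\phi^2d\pi\le CP(z)\bar\phi(z)^2 .
\]
\end{lemma}
\begin{proof}
Let $0\le\zeta\le1$ be equal to $1$ in $D_4$ and to $0$ outside $D_8$, with $|\nabla\zeta|\le C/r$. Use \eqref{cacc} with $\eta=\zeta^k$. By Young's inequality $Ck^2(d/r)^2\zeta^{2k-2}\le\frac12\zeta^{2k}+C(k)(d/r)^{2k}$, whence
\[
\int_{D_4}\phi^2d\pi\le2C(k)\int_{D_8}(d/r)^{2k}\phi^2d\pi .
\]
A point $y\in D_8$ is joined to $z$ by a Harnack chain of at most $C(1+\log_+(r/d(y)))$ balls with centers in $D_{16}$. Thus $P(y)\sup_{B_y}\phi^2\le C(r/d(y))^{C_1}P(z)\bar\phi(z)^2$. The part of $D_8$ where $d\asymp2^{-j}r$ is covered by $C2^{jN}$ balls $B_y$. It remains to take $2k>C_1+N$.
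\end{proof}

\begin{prop}\label{ancona}
Let $z=\xi_r$ with $r\le2^{11}r_0$. If $B_y\subset T(\xi,r/32)$ and $B_x\cap T(\xi,32r)=\emptyset$, then
\[
g_K(x,y)\le CP(z)\,g_K(x,z)\,g_K(z,y).
\]
\end{prop}
\begin{proof}
Let $\phi=G_K\sigma_x$ and $\psi=G_K\sigma_y$. Take $\eta$ equal to $1$ in $T(\xi,r/2)$ and to $0$ outside $T(\xi,2r)$, with $|\nabla\eta|\le C/r$. Test the equation of $\psi$ with $\eta\phi$, that of $\phi$ with $\eta\psi$, and subtract:
\[
g_K(x,y)=\int w^pA(\phi\nabla\psi-\psi\nabla\phi)\cdot\nabla\eta .
\]
The integrand vanishes outside the shell $D_2$, and both functions are solutions in the shell $D_{32}$. By the Cauchy--Schwarz inequality and \eqref{cacc}, the integral is at most $C\|\phi\|_{L^2(D_4,\pi)}\|\psi\|_{L^2(D_4,\pi)}$. We apply Lemma \ref{carleson} to both factors.
\end{proof}

\subsection{A dichotomy for the equilibrium measure}

For small $\beta>0$, the minimizer of $\CE$ among the elements of $\CH$ equal to $1$ on $\{d\ge\beta\}$ is a potential $G_0\mu$. The measure $\mu=\mu_\beta$ is positive and carried by $\{d=\beta\}$, and $G_0\mu\le1$. The measures $(G_0\sigma_x)\mu$ have mass at most $1$ and play the role of harmonic measures. We show that $w$ can grow below a point only if they charge the region below that point. This links the linear theory to the size of $w$.

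\begin{prop}\label{dich}
For $\theta\in(0,\frac18]$ there are constants $c_\theta\in(0,\frac18)$ and $C_\theta$ with the following property. If $z=\xi_r$, $r\le r_0$ and $\beta\le c_\theta r$, then at least one of the following holds.

\noindent(i) For every $x\in\Om$, $\;P(z)g_0(x,z)\le C_\theta\int_{T(\xi,32r)}G_0\sigma_x\,d\mu$.

\noindent(ii) The set $T(\xi,r)\cap\{d\ge\theta r\}$ has $\pi$-measure at most $CP(z)$, and $w\le Cw(z)$ on it. Here $C$ is independent of $\theta$.
\end{prop}
\begin{proof}
Let $\mu'$ be the restriction of $\mu$ to $T(\xi,32r)$. Let $\theta'\in(0,\theta)$ be chosen below, and assume $\beta\le c\theta'r$. By Harnack's inequality there is $\tau=\tau(\theta')>0$ such that $G_0\mu'(z)\le\tau$ implies $G_0\mu'\le\frac12$ on $D:=T(\xi,4r)\cap\{d\ge\theta'r\}$.

Suppose $G_0\mu'(z)\le\tau$. The function $\phi=G_0(\mu-\mu')$ solves $\CA\phi=0$ in $T(\xi,32r)$, and $\frac12\le\phi\le1$ on $D$. Lemma \ref{carleson} gives $\pi(D)\le LP(z)$, with $L$ independent of $\theta'$. If $\theta'$ is given by Lemma \ref{barrier} for this $L$, we obtain (ii).

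Suppose $G_0\mu'(z)>\tau$. Harnack's inequality and Lemma \ref{green} give $P(z)G_0\sigma_z\le C_\theta G_0\mu'$ on $2B_z$, hence in $\Om$ by the maximum principle. Integration against $\sigma_x$ gives (i).
\end{proof}

\subsection{Two solutions of the linearized equation}

It is convenient to replace $V$ by $\hat V=d^pe^{b\bar v}\asymp V$. We set
\[
S(\xi,r)=\int_r^{r_0}\hat V(\xi_t)\frac{dt}t,\qquad S(\xi)=S(\xi,\ell),\qquad M=\sup_{\xi\in\partial\Om}S(\xi).
\]

\begin{prop}\label{chi0}
There is a solution $\chi_0$ of $(\CA+K)\chi_0=0$ in $\Om$ such that $0<\chi_0\le1$ and $\bar\chi_0\ge e^{-CM}$.
\end{prop}
\begin{proof}
{\it Step 1: reduction.} Let $\chi_0=1-G_KK$. The function $\psi=\exp(-G_0K)$ satisfies $(\CA+K)\psi\le0$, and $\psi-\chi_0\in\CH$. Hence $\chi_0\ge\psi$. Fix $x$ and put $\phi=G_0\sigma_x$. By Jensen's inequality it suffices to prove $\int\phi K\le CM$.

By \eqref{adm}, $V\le CM$ in $\{d\ge\ell/8\}$. Cover the support of $K$ by balls $B_y$ with $d(y)\ge\ell/2$ and bounded overlap. We use \eqref{K}, together with Harnack's inequality if $4B_y\cap B_x=\emptyset$, and with Lemma \ref{green} for the boundedly many other balls. We get
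\[
\int\phi K\le C(J+M),\qquad J:=\int_{\{d\ge\ell/4\}}\phi V\,d\pi<\infty .
\]

{\it Step 2: averaging.} For $z=\xi_r$ let $R_z=T(\xi,r)\cap\{\theta r\le d\le2\theta r\}$. Let $\omega$ be the measure $d(z)^{-N}dz$ restricted to $\{\ell\le d\le r_0\}$. If $\ell/4\le d(y)\le\theta r_0$, the set $\{z:y\in R_z\}$ has $\omega$-measure at least $c$, independently of $\theta$. By Lemma \ref{green} the region $\{d\ge\theta r_0\}$ contributes at most $C_\theta M$ to $J$. Therefore
\begin{equation}\label{J}
J\le C_\theta M+C\int J_z\,d\omega(z),\qquad J_z:=\int_{R_z}\phi V\,d\pi .
\end{equation}
If $y\in T(\xi,64r)$ and $\xi'$ is a boundary point nearest to $y$, then $V(\xi_r)\asymp V(\xi'_r)$. It follows that
\begin{equation}\label{cone}
\int_{\{z=\xi_r:\ y\in T(\xi,64r)\}}V\,d\omega\le CM\qquad\text{for every }y\in\Om.
\end{equation}

{\it Step 3: estimate of $J_z$.} Take $\beta\le c_\theta\ell$. There are three cases.

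If $x\in T(\xi,64r)$, then $J_z\le C_\theta V(z)$ by Lemma \ref{green}. By \eqref{cone} these points contribute at most $C_\theta M$ to \eqref{J}.

For the other points, $\CA\phi=0$ in $T(\xi,32r)$. If $z$ satisfies (i) of Proposition \ref{dich}, Harnack's inequality gives
\[
J_z\le C_\theta V(z)P(z)g_0(x,z)\le C_\theta V(z)\int_{T(\xi,32r)}\phi\,d\mu .
\]
Since $\int\phi\,d\mu\le1$, Fubini's theorem and \eqref{cone} show that these points also contribute at most $C_\theta M$.

If $z$ satisfies (ii), then $V\le C\theta^pV(z)$ on $R_z$ and $\pi(R_z)\le CP(z)$. The Cauchy--Schwarz inequality and Lemma \ref{carleson} give $J_z\le C\theta^pV(z)P(z)\phi(z)$. As $P\,d\omega\le d\pi$, these points contribute at most $C\theta^pJ$.

Thus $J\le C_\theta M+C\theta^pJ$, and we choose $\theta$ with $C\theta^p\le\frac12$.
\end{proof}

\begin{prop}\label{chi1}
There is a solution $\chi_1$ of $(\CA+K)\chi_1=0$ in $\Om$ such that $0<\chi_1\le C(\e,\ell)$, $\bar\chi_1(x_0)=1$, and
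\begin{equation}\label{ricc}
\int_\ell^{r_0}\hat V(\xi_r)\bar\chi_1(\xi_r)\frac{dr}r\ge cS(\xi)^2-C\qquad\text{for all }\xi\in\partial\Om .
\end{equation}
\end{prop}
\begin{proof}
Let $\phi=G_0\sigma_{x_0}$ and $\psi=G_K\sigma_{x_0}$. In $\{d>\ell/8\}$ the operator $w(x_0)^{-p}(\CA+K)$ is uniformly elliptic with bounded coefficients, the bounds depending on $\e$ and $\ell$. The classical lower bound for its Green function and Lemma \ref{green} give $\phi\le C(\e,\ell)\psi$ in $\{d\ge\ell/4\}$. By the maximum principle this holds in $\Om$. For $\beta\le c_\theta\ell$, with $\theta$ chosen in Step 3, define
\[
\chi=G_K\big(\tfrac\phi\psi\,\mu_\beta\big).
\]
Then $\chi\le C(\e,\ell)$, $\bar\chi(x_0)=\int\phi\,d\mu=1$, and $(\CA+K)\chi=0$ in $\{d>\beta\}$. We prove \eqref{ricc} for $\chi$. A locally uniform limit along a sequence $\beta\to0$ is then the required $\chi_1$. Let $z=\xi_r$ with $\ell\le r\le r_0$.

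{\it Step 1: we claim that}
\begin{equation}\label{ratio}
g_0(x_0,z)\ge c\,(1+S(\xi,r))\,g_K(x_0,z).
\end{equation}
Since $\phi-\psi=G_K(K\phi)$ and $\phi\ge\psi$,
\[
g_0(x_0,z)-g_K(x_0,z)\ge\int K\psi\,G_K\sigma_z .
\]
Let $z_j=\xi_{2^jr}$, where $j\ge6$ and $2^jr\le r_0$. The balls $B_{z_j}$ are disjoint. We use \eqref{K}, Jensen's inequality and Proposition \ref{harnack}, and then Proposition \ref{ancona}:
\[
\int_{B_{z_j}}K\psi\,G_K\sigma_z\ge cV(z_j)P(z_j)g_K(x_0,z_j)g_K(z_j,z)\ge cV(z_j)g_K(x_0,z).
\]
Because $V\le\Lambda$, we have $1+\sum_jV(z_j)\asymp1+S(\xi,r)$, and \eqref{ratio} follows.

{\it Step 2: points satisfying (i).} Let $y\in T(\xi,32r)$ with $d(y)=\beta$. We apply Proposition \ref{ancona} at the point $\xi_{2^{11}r}$, and then Proposition \ref{harnack} along the normal down to $z$. Since $K=0$ in $4B_y$, we obtain
\[
\psi(y)\le CP(z)g_K(x_0,z)\,G_K\sigma_z(y).
\]
If $z$ satisfies (i) of Proposition \ref{dich}, this and \eqref{ratio} give
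\[
\bar\chi(z)=\int G_K\sigma_z\,\frac\phi\psi\,d\mu\ge\frac{c}{P(z)g_K(x_0,z)}\int_{T(\xi,32r)}\phi\,d\mu\ge\frac{c}{C_\theta}\big(1+S(\xi,r)\big).
\]

{\it Step 3: end of the proof.} Put $f(r)=\hat V(\xi_r)(1+S(\xi,r))$, and let $\ell/\theta\le r\le r_0$. If $\xi_r$ satisfies (ii), then $\hat V(\xi_t)\le C(t/r)^p\hat V(\xi_r)$ for $\theta r\le t\le r$. Hence $S(\xi,\theta r)\le S(\xi,r)+C$ and $f(\theta r)\le C\theta^pf(r)$. Fix $\theta$ with $C\theta^p\le\frac12$. If $\xi_r$ satisfies (i), then $f(\theta r)\le Cf(r)\le C(\hat V\bar\chi)(\xi_r)$ by Step 2. In both cases
\[
f(\theta r)\le\tfrac12f(r)+C(\hat V\bar\chi)(\xi_r).
\]
We integrate against $dr/r$. Since $f\le C$ for $r\ge\theta r_0$,
\[
\tfrac12S(\xi)^2\le\int_\ell^{r_0}f\,\frac{dr}r\le C+C\int_\ell^{r_0}(\hat V\bar\chi)(\xi_r)\frac{dr}r .\qedhere
\]
\end{proof}

\section{The nonlinear problem}

\subsection{Deformation of solutions}

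We carry out the deformation by small discrete steps, so that no continuity of $\chi_0,\chi_1$ with respect to $v$ is needed.

Let $u$ be either a positive solution of \eqref{E}, in which case we put $\iota=1$, or an $\Lk$-harmonic function with $\I[u]\le1$, in which case $\iota=0$. Let $\delta_1=-b^{-1}\log(1-\delta)$. For a large integer $n$ take $\lambda=\ell=1/n$. Lemma \ref{approx} provides $\e\le1/n$ and a function $v_*$ such that, with $V_*=d^pe^{bv_*}$,
\begin{equation}\label{vstar}
\CN_\e(v_*)=Q\big(\cdot,\iota V_*+\lambda(v_*-\log u)\big),\qquad|v_*-\log u|\le2\delta_1 .
\end{equation}
In particular $V_*\le\Lambda$. For $v\in C^2(\Om)$ define
\[
W[v]=\lambda(v_*-\log u)+\iota(1-\eta_\ell)V_*+\eta_\ell\,d^pe^{bv},\qquad\CF(v)=\CN_\e(v)-Q(\cdot,W[v]).
\]
Suppose $v\le v_*$ and $|\CF(v)|\le\e^p$. Then $-\lambda_0\le W[v]\le2\Lambda$, hence $d|\nabla v|\le C_0$, hence $d|\nabla W[v]|\le\Lambda'$. So $v$ is admissible with potential $W[v]$. By \eqref{lin}, the associated functions $\chi_0,\chi_1$ satisfy $\CF'(v)\chi_i=0$.

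Let $\|f\|$ be the supremum over $x\in\Om$ of the norms of $f(x+d(x)\,\cdot)$ in $C^{0,1/2}(B(0,\frac18))$.

\begin{lemma}\label{euler}
There is $R=R(\e,\ell)$ such that, if $v\le v_*$, $\|\CF(v)\|\le\e^p$, $|\tau|\le1$ and $i\in\{0,1\}$, then
\[
\|\CF(v+\tau\chi_i)\|\le\|\CF(v)\|+R\tau^2 .
\]
\end{lemma}
\begin{proof}
We work in the rescaled balls. For fixed $\e$ the equation of $v$ is uniformly elliptic. Lemma \ref{apriori} and Schauder's estimates bound $\nabla v$ in $C^{1,1/2}$. Since $\chi_i\le C(\e,\ell)$, they also bound $\chi_i$ in $C^{2,1/2}$. Now $\CF(v)$ is a smooth function of $(V,\nabla v,D^2v)$ and of finitely many fixed Lipschitz functions of $x$. The result follows from Taylor's formula and $\CF'(v)\chi_i=0$.
\end{proof}

Consequently, if $\|\CF(v)\|\le\e^p/2$ and $t>0$, then for all small $\tau$ we can perform $t/\tau$ successive steps $v\mapsto v\pm\tau\chi_i$, recomputing $\chi_i$ each time. All the functions obtained are admissible, provided that they stay below $v_*$.

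\subsection{Approximation by moderate solutions}

\noindent{\it Proof of Theorem B.} We may assume $\vartheta<d(x_0)$. Fix $\delta$ such that $e^{-5\delta_1}\ge1-\vartheta$. The constants below depend on $\vartheta$, but not on $u$ or $n$. By Proposition \ref{harnack} there is a constant $t_0>0$ such that $t_0\chi_1\le\delta_1$ in $\{d\ge\vartheta\}$, for every admissible $v$. Here $\iota=1$ and $\CF(v_*)=0$. For each $n$ we take $\tau$ very small, with $t_0/\tau$ an integer.\smallskip

{\it Step 1: the normal integrals become bounded.} Starting from $v_*$, we perform $t_0/\tau$ steps $v\mapsto v-\tau\chi_1$, and call the result $v'_n$. A step multiplies $\hat V$ by $e^{-b\tau\bar\chi_1}\le1-b\tau\bar\chi_1/2$. So it decreases $S(\xi)$. By \eqref{ricc} there is $C_1$ such that, whenever $S(\xi)\ge C_1$, the new value is at most $S(\xi)-c\tau S(\xi)^2$. In that case $1/S(\xi)$ increases by at least $c\tau$. Hence
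\begin{equation}\label{M}
M(v_n')\le M_0:=\max\{C_1,1/(ct_0)\}.
\end{equation}
Moreover $v_n'\le\log u+2\delta_1$ in $\Om$, and $v'_n\ge\log u-3\delta_1$ in $\{d\ge\vartheta\}$.\smallskip

{\it Step 2: removal of the absorption.} Starting from $v^0=v_n'$, we perform $nt_0/\tau$ steps $v^{k+1}=v^k-\tau\chi_0$, and call the result $v_n''$. The numbers $M(v^k)$ decrease, so $\bar\chi_0\ge e^{-CM_0}$ by Proposition \ref{chi0}. Therefore $M(v^k)\le M_0e^{-ck\tau}$. The same proposition now gives $1-\bar\chi_0\le Ce^{-ck\tau}$ at step $k$. By summation, $\overline{v_n''}+nt_0\le\overline{v_n'}+C$. Using \eqref{adm} and $\chi_0\le1$ we obtain
\begin{equation}\label{sand}
v_n'\le v_n''+nt_0\le v_n'+C\qquad\text{in }\Om .
\end{equation}

{\it Step 3: passage to the limit.} By Lemma \ref{apriori}, along a subsequence $v_n'\to\log w$ and $v_n''+nt_0\to\log h$ in $C^1_{loc}(\Om)$. Locally uniformly, $W[v_n']\to d^pw^b$ and $W[v_n'']\to0$. By \eqref{Q},
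\begin{equation}\label{subsol}
\Lk w+(1-\delta)w^q\le0,\qquad\Lk h=0 .
\end{equation}
By \eqref{M} and \eqref{sand}, $w\le h\le Cw$ and $\I[h]\le C$. The function $e^{-2\delta_1}w$ is a subsolution of \eqref{E}, and it lies below the supersolutions $u$ and $h$. Let $\underline u$ be the least solution above it (Lemma \ref{comp}). Then $\underline u\le\min\{u,h\}$ and $h\le C\underline u$. Finally $\underline u\ge e^{-5\delta_1}u$ in $\{d\ge\vartheta\}$.\qed\medskip

\noindent{\it Proof of Theorem A.} Since $\Lk$-harmonic majorants cannot be added, we use the uniformity in Theorem B to produce a monotone sequence. Fix $j_0\ge2$ with $2^{-j_0}<d(x_0)$. For $k\ge j_0$ put $u^k_{k+1}=u$. For $j=k,k-1,\dots,j_0$, apply Theorem B to $u^k_{j+1}$ with $\vartheta=2^{-j}$. We obtain $u_j^k$ and $h_j^k$ such that
\[
u_j^k\le u_{j+1}^k\le u,\qquad u_j^k\le h_j^k\le C_{2^{-j}}u_j^k,\qquad u_j^k\ge(1-2^{1-j})u\ \text{ in }\{d\ge2^{-j}\}.
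\]
By Lemma \ref{apriori} and a diagonal argument we can let $k\to\infty$ for all $j$. The limits $u_j$ are moderate solutions, and they increase to $u$.\qed

\subsection{Solutions generated by $\Lk$-harmonic functions}

\noindent{\it Proof of Theorem C.} Since $\I[th]=t^b\I[h]$, it is enough to find a solution between $ch$ and $h$ when $\I[h]\le1$. Lemma \ref{comp} then gives $u_h$.

Take $\delta=\frac12$, $u=h$ and $\iota=0$ in Section 3.1. By \eqref{vstar}, $\|\CF(v_*-t)\|\to0$ as $t\to\infty$. Fix $t=t(n)$ such that this norm is at most $\e^p/2$. Starting from $v^0=v_*-t$, perform $t/\tau$ steps $v^{k+1}=v^k+\tau\chi_0$. As $\chi_0\le1$, we have $v^k\le v_*-(t-k\tau)$. Hence $v^k$ is admissible and $M(v^k)\le Ce^{-b(t-k\tau)}$.

By Proposition \ref{chi0}, $1-\bar\chi_0\le Ce^{-b(t-k\tau)}$ at step $k$. Summing over $k$ and using \eqref{adm}, we see that the last function $v'_n$ satisfies $v_*-C\le v'_n\le v_*$. As before, a subsequence converges to a function $\log w$, where $w$ satisfies the inequality in \eqref{subsol} and $ch\le e^{-2\delta_1}w\le h$. The least solution above $e^{-2\delta_1}w$ lies between $ch$ and $h$.\qed

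\section{Removable boundary singularities}

\noindent{\it Proof of Theorem D.} The property of vanishing outside $F$ passes from a function to any function dominated by one of its multiples.

If $h$ vanishes outside $F$ and $\I[h]<\infty$, then $u_h$ vanishes outside $F$, so $u_h\le U_F$. When $\I[h]\le1$, Theorem C gives $U_F(x_0)\ge ch(x_0)$. Thus $U_F(x_0)\ge c\,\mathcal C(F)$.

Conversely, let $u$ be a positive solution vanishing outside $F$, and let $\underline u,h$ be given by Theorem B. Since $h\le C_\vartheta u$, the function $h$ vanishes outside $F$. Moreover $u_h\ge\underline u\ge(1-\vartheta)u$ in $\{d\ge\vartheta\}$. Letting $\vartheta\to0$ proves the first assertion. For a fixed $\vartheta<\min\{\frac12,d(x_0)\}$, the function $C_\vartheta^{-1/b}h$ competes in the definition of $\mathcal C(F)$. Hence $u(x_0)\le2h(x_0)\le2C_\vartheta^{1/b}\mathcal C(F)$.\qed\medskip

As a consequence, the critical exponent of any compact set is determined by the growth of $\Lk$-harmonic functions.

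\begin{coro}
Let $s_F$ be the infimum of the real numbers $s$ for which some $\Lk$-harmonic function vanishing outside $F$ is $O(d^{-s})$. Then $F$ is removable if $\frac p{q-p+1}<s_F$, and it is not removable if $\frac p{q-p+1}>s_F$.
\end{coro}
\begin{proof}
If $\I[h]<\infty$, then $h=O(d^{-p/b})$ by Lemma \ref{apriori}. If $h=O(d^{-s})$ with $s<p/b$, then $\I[h]<\infty$.
\end{proof}

\section{Appendix: a priori estimates and barriers}

\subsection{A priori estimates}

We use the identity of Picone and D\'iaz--Sa\'a \cite{DiS} in the following form. Let $v_1,v_2\in C^1$, $w_i=e^{v_i}$, $a_i=a(x,\nabla v_i)$, $\Phi=(w_1^p-w_2^p)_+$, and
\[
\mathcal B_{ij}=H(x,\nabla v_i)-H(x,\nabla v_j)-p\,a_j\cdot(\nabla v_i-\nabla v_j)\ge0 .
\]
For $\eta$ Lipschitz with compact support, an integration by parts gives
\begin{multline}\label{picone}
\int\big(\CN_\e(v_1)-\CN_\e(v_2)\big)\eta\Phi\,d^{-p}+\int_{\{\Phi>0\}}\eta\,(w_1^p\mathcal B_{12}+w_2^p\mathcal B_{21})\\=-\int\Phi\,(a_1-a_2)\cdot\nabla\eta ,
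\end{multline}
the first integral being understood in the weak sense.

\begin{lemma}\label{apriori}
(i) Let $0\le\e\le1$, $v\in C^1(\Om)$ and $|\CN_\e(v)|\le L$. Then $d|\nabla v|\le C(L)$, and $\nabla v$ satisfies scale invariant interior H\"older estimates. These bounds are independent of $\e$ and $\delta$.

\noindent(ii) Every positive solution of \eqref{E} satisfies $d^pu^b\le C$, and hence $d|\nabla\log u|\le C$, with $C$ independent of $\delta$.
\end{lemma}
\begin{proof}
(i) After rescaling $4B_x$ to unit size, $w=e^v$ solves $\Div\mathbf a=\mathbf b$, where $\mathbf a=(|\nabla w|^2+\e\rho^{-2}w^2)^{(p-2)/2}\nabla w$ and
\[
\mathbf a\cdot\nabla w\ge c|\nabla w|^p-Cw^p,\qquad|\mathbf a|+|\mathbf b|\le C(L)(|\nabla w|+w)^{p-1}.
\]
Positive solutions of such equations satisfy Harnack's inequality \cite{Tr}, so $v-v(x)$ is bounded in $3B_x$. Tolksdorf's theorem \cite{To} gives interior $C^{1,\alpha}$ estimates, uniform in $s\in[0,1]$, for bounded solutions of $\Div a(x,\nabla v)=O((1+|\nabla v|)^p)$, when $a(x,0)=0$, $\partial_Za\asymp(s+|Z|)^{p-2}$ and $|\partial_xa|\le C(s+|Z|)^{p-2}|Z|$. It applies with $s=\sqrt\e$.

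(ii) By \eqref{picone} with $\e=0$, a positive subsolution of \eqref{E} cannot exceed a positive supersolution on a nonempty set compactly contained in their common domain while lying below it elsewhere. Let $R=d(x)/2$. For $C$ large, $CR^{-p/b}\big(1-(|y-x|/R)^{p/(p-1)}\big)^{-p/b}$ is a supersolution in $B(x,R)$. Therefore it dominates $u$.
\end{proof}

\begin{lemma}\label{comp}
Let $w_1\le w_2$ be a positive $C^1$ subsolution and a positive $C^1$ supersolution of \eqref{E}. There is a least solution above $w_1$, and it lies below every supersolution dominating $w_1$. There is also a largest solution below $w_2$.
\end{lemma}
\begin{proof}
On a smooth exhaustion of $\Om$, solve \eqref{E} by minimization with boundary values $w_1$, respectively $w_2$. By the comparison principle just recalled, the two sequences are monotone and lie between $w_1$ and $w_2$. Their limits have the stated properties.
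\end{proof}

\subsection{Barriers}

\begin{lemma}\label{barrier}
There is a constant $C$ with the following property. For all $L>0$ and $\theta\in(0,1)$ there is $\theta'\in(0,\theta)$ such that, if $v$ is admissible, $z=\xi_r$, $r\le r_0$ and
\[
\int_{T(\xi,4r)\cap\{d\ge\theta'r\}}w^pd^{-p}\le LP(z),
\]
then $w\le Cw(z)$ in $T(\xi,r)\cap\{d\ge\theta r\}$.
\end{lemma}
\begin{proof}
By scaling we assume $r=w(z)=1$. By \eqref{adm}, $w\le Cd^{1-k}$ in $T(\xi,2)$ for some constant $k>1$. Put
\[
\gamma=\tfrac{p-1}p,\qquad\zeta=4-|x-\xi|^2,\qquad\Psi=C_2d^\gamma\zeta^{-k},\qquad D=\{x\in\Om:d<s\zeta\}.
\]
In $D$ we have $d\nabla\log\Psi=\gamma\nabla d+O(s)$ and $d^2D^2\log\Psi=-\gamma\nabla d\otimes\nabla d+O(s)$. Hence
\[
\CN_\e(\log\Psi)=\kappa-\gamma^p+O(s+\e).
\]
Since $c_\Om\le\gamma^p$, we can fix $s$ and $\e_0$ so small that this is at most $-3\lambda_0$. On $\Om\cap\partial D$ we have $\Psi=C_2s^kd^{\gamma-k}\ge w$ if $C_2$ is large.

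Apply \eqref{picone} in $D$ to $v$ and $\log\Psi$, with $\eta=\eta_t$. By \eqref{adm},
\[
\lambda_0\int_D\eta_t(w^p-\Psi^p)_+d^{-p}\le C\int_{T(\xi,2)\cap\{t/2\le d\le t\}}w^pd^{-p}.
\]
Choosing the best dyadic $t$ in $[2\theta',\theta/2]$, we get for small $\theta'$
\[
\int_{D\cap\{d\ge\theta/2\}}(w^p-\Psi^p)_+d^{-p}\le\frac{CL}{\log(\theta/\theta')} .
\]
Let $x\in T(\xi,1)$ with $\theta\le d(x)\le s$, so that $B_x\subset D$. There is $C_3$ such that $w(x)\ge C_3\Psi(x)$ implies $w\ge2\Psi$ on $B_x$. The left side would then be at least $c(\theta)>0$, which is impossible if $\theta'$ is small enough. Hence $w(x)\le C_3\Psi(x)\le C$. For $d(x)\ge s$ the bound follows from \eqref{adm}.
\end{proof}

\subsection{Regularization of a solution}

\begin{lemma}\label{approx}
Let $\iota\in\{0,1\}$, let $u>0$ solve $\Lk u+\iota u^q=0$, and let $0<\lambda\le1$. For every small $\e>0$ there is $v_*\in C^2(\Om)$ satisfying \eqref{vstar}.
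\end{lemma}
\begin{proof}
In this proof the constants may depend on $\lambda$, but not on $\e$.\smallskip

{\it Step 1: existence.} By a Whitney partition of unity we find a smooth $\tilde v$ with $|\tilde v-\log u|+d|\nabla\tilde v|+d^2|D^2\tilde v|\le C$. For fixed $\e$ the function $\CN_\e(\tilde v)$ is bounded. By \eqref{Q}, $\tilde v\pm t$ are a supersolution and a subsolution of the equation in \eqref{vstar} when $t=t(\e)$ is large.

We also need barriers independent of $\e$. For $y\in\Om$ let
\[
j_y(x)=\frac{|x-y|^4}{d(y)^4},\qquad x\in4B_y .
\]
Since $p>\frac32$, we have $|\CN_\e(\pm k(j_y))|\le C(1-16j_y)^{-p}$ in $4B_y$, uniformly in $\e$, where $k(s)=-\log(1-16s)$. Let $G$ be a smooth odd nondecreasing function, zero on $[-2\delta_1,2\delta_1]$ and equal to $e^{ps}$ for large $s$. We solve the modified equation
\begin{equation}\label{mod}
\CN_\e(v)=Q\big(\cdot,\iota d^pe^{bv}+\lambda(v-\log u)\big)+G(v-\log u).
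\end{equation}
The functions $\tilde v\pm t$ are still barriers for it. For Leray--Lions equations with natural growth in the gradient, there is a solution between ordered Lipschitz sub- and supersolutions \cite{BMP}. We use this on an exhaustion of $\Om$, together with interior estimates, and obtain a solution $v_*\in C^2(\Om)$ of \eqref{mod}.

For a large constant $C_4$, the function $\log u(y)+C_4+k(j_y)$ and all its upward translates are strict supersolutions of \eqref{mod} in $4B_y$, and they are infinite on the boundary. None of them can touch $v_*$ from above, so $v_*(y)\le\log u(y)+C_4$. The lower bound is obtained in the same way. Thus $|v_*-\log u|\le C_4$, and Lemma \ref{apriori} gives $d|\nabla v_*|\le C$. It remains to prove $|v_*-\log u|\le2\delta_1$, since the term $G$ then vanishes.\smallskip

{\it Step 2: proximity.} Let $(v_1,v_2)$ be $(v_*,\log u)$ or $(\log u,v_*)$, and let $f_1,f_2$ be the right sides of the corresponding equations, namely \eqref{mod} and $\CN_0(\log u)=\iota d^pu^b$. By \eqref{Q} and the relation $e^{-b\delta_1}=1-\delta$,
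\[
f_1-f_2\ge\lambda_1:=\lambda\delta_1/2\qquad\text{wherever }v_1-v_2\ge\delta_1 .
\]
Assume that $\sigma=\sup(v_1-v_2)>2\delta_1$. For $0<t\le\delta_1$ put
\[
w_1=e^{v_1},\qquad w_2=e^{v_2+\sigma-t},\qquad\Phi=(w_1^p-w_2^p)_+\le pt\,w_1^p .
\]
Choose $x_1$ with $(v_1-v_2)(x_1)\ge\sigma-t/2$, and let $P_1=(w_1^pd^{N-p})(x_1)$. Let $\mathsf k$ be the distance to $x_1$ for the metric $|dx|/d$. We have $\int_{\{\mathsf k\le R\}}d^{-N}\le Ce^{2NR}$ and $w_1^pd^{N-p}\le e^{C\mathsf k}P_1$. So, for a large constant $L$, the function $\eta=e^{-L\mathsf k}$ satisfies $\int\eta w_1^pd^{-p}\le CP_1$, and it may be used in \eqref{picone}.

We apply \eqref{picone} for the operator $\CN_0$. As $d|\nabla v_*|\le C$ and $d|\nabla(\eta\Phi)|\le C\eta w_1^p$, replacing $\CN_0(v_*)$ by $\CN_\e(v_*)$ causes an error $o(1)P_1$ as $\e\to0$. Hence
\[
\lambda_1\int\eta\Phi d^{-p}+\int_{\{\Phi>0\}}\eta w_1^p\mathcal B_{12}\le L\int\eta\Phi|a_1-a_2|d^{-1}+o(1)P_1 .
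\]
By the uniform convexity of $|Z|^p$ on bounded sets, $Ld^{p-1}|a_1-a_2|\le\lambda_1/2+C_5d^p\mathcal B_{12}$. Fix $t$ with $C_5pt\le1$. Then $\int\eta\Phi d^{-p}=o(1)P_1$. On the other hand $\Phi\ge cw_1^p$ in $B(x_1,cd(x_1))$, so this integral is at least $cP_1$. For small $\e$ this is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, Ann. of Math. 125 (1987).
\bibitem{AM} A. Ancona, M. Marcus, Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations, J. Math. Pures Appl. 104 (2015).
\bibitem{BBV} M.-F. Bidaut-V\'eron, R. Borghol, L. V\'eron, Boundary Harnack inequality and a priori estimates of singular solutions of quasilinear elliptic equations, Calc. Var. 27 (2006).
\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro, L. V\'eron, Boundary singularities of positive solutions of quasilinear Hamilton--Jacobi equations, Calc. Var. 54 (2015).
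\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, R\'esultats d'existence pour certains probl\`emes elliptiques quasilin\'eaires, Ann. Scuola Norm. Sup. Pisa 11 (1984).
\bibitem{BV} R. Borghol, L. V\'eron, Boundary singularities of solutions of $N$-harmonic equations with absorption, J. Funct. Anal. 241 (2006).
\bibitem{DS1} L. Damascelli, B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, J. Differential Equations 206 (2004).
\bibitem{DS2} L. Damascelli, B. Sciunzi, Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations, Calc. Var. 25 (2006).
\bibitem{DiS} J. I. D\'iaz, J. E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, C. R. Acad. Sci. Paris 305 (1987).
\bibitem{Dy} E. B. Dynkin, Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations, Amer. Math. Soc., 2004.
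\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{GV} K. T. Gkikas, L. V\'eron, Boundary singularities of solutions of semilinear elliptic equations with critical Hardy potentials, Nonlinear Anal. 121 (2015).
\bibitem{HW} L. I. Hedberg, T. H. Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier 33 (1983).
\bibitem{Le} P. Le, An improved strong comparison principle for singular $p$-Laplace equations, with applications, arXiv:2609.07877.
\bibitem{Ma} M. Marcus, Complete classification of the positive solutions of $-\Delta u+u^q=0$, J. Anal. Math. 117 (2012).
\bibitem{MMP} M. Marcus, V. J. Mizel, Y. Pinchover, On the best constant for Hardy's inequality in $\mathbb R^n$, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{MN} M. Marcus, P.-T. Nguyen, Moderate solutions of semilinear elliptic equations with Hardy potential, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
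\bibitem{MV} M. Marcus, L. V\'eron, Capacitary estimates of positive solutions of semilinear elliptic equations with absorption, J. Eur. Math. Soc. 6 (2004).
\bibitem{Me} C. Mercuri, Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane, arXiv:2609.34204.
\bibitem{Mo} J. Moser, On a pointwise estimate for parabolic differential equations, Comm. Pure Appl. Math. 24 (1971).
\bibitem{Ms} B. Mselati, Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation, Mem. Amer. Math. Soc. 168 (2004).
\bibitem{PTT} Y. Pinchover, A. Tertikas, K. Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984).
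\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967).
\bibitem{Wo} T. H. Wolff, Gap series constructions for the $p$-Laplacian, J. Anal. Math. 102 (2007).
\end{thebibliography}
\end{document}
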